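\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\h}{\hbar}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Sharp time scales for the Van Vleck formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a subquadratic semiclassical Hamiltonian whose flow expands by at most $\h^{-\lambda}$ up to time $t$, and suppose that $(\partial q_t/\partial p)^{-1}=O(\h^{-\delta})$. Blair proved the Van Vleck expansion of the propagator for $24\lambda+6\delta<1$. We prove it for $5\lambda+3\delta<1$, imposing the second bound only on trajectories which end very near the point of observation, and we show that this range is optimal. Under Blair's global nondegeneracy hypothesis we find the optimal range in dimension one, and in every dimension when $\delta=0$. If the flow satisfies an exponential bound between any two times, the optimal range under the local hypothesis is $3\lambda+3\delta<1$. The main tool is a stationary phase theorem proved by shrinking the Gaussians in the Herman--Kluk integral to points.
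\end{abstract}
\maketitle

\section{Introduction}

Let $\hat H(t)$ be the semiclassical Weyl quantization of a real symbol $H(t,z)$, $z=(q,p)\in\RR^{2d}$, and let $U_t$ solve $i\h\,\partial_tU_t=\hat H(t)U_t$, $U_0=I$. Denote by $\kappa_{s,s'}$ the flow of the principal symbol $H_0$ from time $s'$ to time $s$. Put $\kappa_s=\kappa_{s,0}=(q_s,p_s)$ and
\[
d\kappa_s=\begin{pmatrix}A_s&B_s\\ C_s&D_s\end{pmatrix},\qquad
S_t(z)=\int_0^t\big(p_s\cdot\dot q_s-H_0(s,\kappa_s(z))\big)\,ds .
\]
The Van Vleck formula \cite{VV} approximates the kernel of $U_t$ at $(x,y)$ by a sum over the momenta $\eta$ with $q_t(y,\eta)=x$. The term belonging to $\eta$ is
\begin{equation}\label{vterm}
v_\eta=(2\pi\h)^{-d/2}\,|\det B_t(y,\eta)|^{-1/2}\exp\Big(\frac i\h S_t(y,\eta)-\frac{i\pi}2\theta_\eta\Big),
\end{equation}
where $\theta_\eta\in\frac12\mathbb Z$ is the Maslov index, in the convention of \cite{Blair}. For fixed $t$, and away from the caustics, where $\det B_t=0$, the formula is classical; see \cite{MF,LS,BiRo}.

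We ask for how long, and how close to a caustic, the formula stays valid as $\h\to0$. Long time WKB expansions are available in geometries without conjugate points \cite{Berard,AN}. Coherent states can be followed up to the Ehrenfest time near normally hyperbolic sets \cite{Taboada}. For general Hamiltonians, whose trajectories may cross caustics at intermediate times, Swart and Rousse \cite{SR} and Robert \cite{Robert} justified the Herman--Kluk integral \cite{HK} on logarithmic time scales in the $L^2$ operator norm. The closest work to ours, and the best general pointwise result we know, is that of Blair \cite{Blair}. He applied a quantitative stationary phase theorem to Robert's integral and obtained the Van Vleck expansion when $24\lambda+6\delta<1$, with $\lambda,\delta$ as in the abstract. He describes this condition as technical, and asks how far his nondegeneracy hypothesis can be relaxed.

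Here we weaken that hypothesis, enlarge the range, and show by examples that the new range cannot be enlarged further.

\subsection{Stationary phase by deformation}

Uniform stationary phase estimates for general phases are given in \cite{ABZ,OL} and \cite[Theorem 1.1]{Blair}. To reach sharp exponents we use the special form of the Herman--Kluk phase. Let $w,\Pi:\RR^n\to\RR^n$ and $S:\RR^n\to\RR$ be smooth, possibly dependent on $\h$, with
\begin{equation}\label{lag}
dS=\Pi\cdot dw,\qquad |w'v|^2+|\Pi'v|^2\ge|v|^2\quad(v\in\RR^n),
\end{equation}
where primes denote Jacobian matrices. For $\sigma\ge1$ set
\[
\Phi_\sigma=S-\Pi\cdot w+\frac{i\sigma}2|w|^2,\qquad Z_\sigma=i\sigma w'-\Pi',\qquad
I_\sigma(a)=(2\pi\h)^{-n/2}\int e^{i\Phi_\sigma/\h}\,m_\sigma\,a\,dz .
\]
The matrix $Z_\sigma$ is invertible by \eqref{norm} below, and $m_\sigma$ is a branch of $(\det Z_\sigma)^{1/2}$ which is continuous in $(\sigma,z)$. Define
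\[
X_j=\sum_k(Z_\sigma^{-1})_{kj}\,\partial_k,\qquad \Dc_ja=i\,m_\sigma^{-1}\dv(m_\sigma aX_j),
\]
suppressing the dependence on $\sigma$. The symbol classes $\Sy(\rho)$ are defined in \S\ref{notation}.

\begin{theorem}\label{T:sp}
Let $\mathcal B$ be an open set on which $w$ is injective and $w'$, $(w')^{-1}$, $\Pi'$ are polynomially bounded. Let $z_0\in\mathcal B$ be a zero of $w$. Suppose that on $\mathcal B$
\[
\Dc_j:\Sy(\rho)\to\ell(\sigma)\Sy(\rho)\quad(1\le j\le n),\qquad \int_1^\infty\ell(\sigma)^2\,d\sigma\lesssim\h^{-\gamma},\qquad\gamma<1 .
\]
Then there are differential operators $L_k:\Sy(\rho)\to\h^{-k\gamma}\Sy(\rho)$, with $L_0=1$, such that for $a\in\Sy(\rho)\cap C_c^\infty(\mathcal B)$ and every $N$
\[
I_1(a)=\varsigma\,e^{iS(z_0)/\h}\,|\det w'(z_0)|^{-1/2}\Big(\sum_{k<N}\h^kL_ka(z_0)+O(\h^{N(1-\gamma)})\Big),
\]
where $\varsigma=\lim_{\sigma\to\infty}m_\sigma(z_0)/|m_\sigma(z_0)|$.
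\end{theorem}

Varying the width of the Gaussians is an idea which goes back, at a formal level, to Kay \cite{Kay}. Robert \cite[Theorem 1.3]{Robert} deforms rigorously between two fixed widths by integrating by parts. We follow the deformation all the way to $\sigma=\infty$ and estimate its total cost.

\subsection{The Van Vleck formula on long time scales}

Fix $\lambda>0$ and $\delta\ge0$. The time $t$ and the points $x,y\in\RR^d$ may depend on $\h$. We use the following assumptions.

\begin{enumerate}[leftmargin=3em]
\item[\textbf{A1}] \textbf{The Hamiltonian.} $H=H_0+\h H_1+\h^2H_2$, where the $H_j$ are real, continuous in time, and satisfy $|\partial_z^\alpha H_j|\lesssim_\alpha1$ for $|\alpha|\ge2-j$. The term $H_2$ may depend on $\h$.
\item[\textbf{A2}] \textbf{The flow.} $|t|\lesssim\h^{-\lambda}$, and $|\partial^\alpha\kappa_s|\lesssim_\alpha\h^{-\lambda|\alpha|}$ for $|\alpha|\ge1$ and all $s$ between $0$ and $t$.
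\item[\textbf{A2$'$}] \textbf{The flow between two times.} For a fixed $\Gamma>0$, $\|d\kappa_{s,s'}\|\lesssim e^{\Gamma|s-s'|}$ for all $s,s'$, and $e^{\Gamma|t|}\lesssim\h^{-\lambda}$.
\item[\textbf{A3}] \textbf{The cutoff.} $\Theta\in C_c^\infty(\RR^d)$ is fixed, and $\hat\Theta=\Theta(-i\h\nabla)$.
\item[\textbf{A4}] \textbf{Nondegeneracy at distance $\varrho$.} $\|B_t(y,p)^{-1}\|\lesssim\h^{-\delta}$ for all $p\in\supp\Theta$ with $|q_t(y,p)-x|\le\varrho$.
\end{enumerate}

The hypotheses of \cite[Theorem 1.2]{Blair} imply A1, A2, A3, and A4 with $\varrho=\infty$.

Let $K$ be the kernel of $U_t\hat\Theta$, and let $\Xi=\{\eta\in\supp\Theta:q_t(y,\eta)=x\}$. We say that \emph{the Van Vleck formula holds with loss $\gamma$} if the following is true. When $\Xi=\emptyset$, $K(x,y)=O(\h^\infty)$. Otherwise there are numbers $b_k(\eta)$ with
\[
b_0(\eta)=\Theta(\eta)\exp\Big(-i\int_0^tH_1(s,\kappa_s(y,\eta))\,ds\Big),\qquad |b_k(\eta)|\lesssim_k\h^{-k\gamma},
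\]
such that for every $N\ge1$
\begin{equation}\label{vv}
\Big|K(x,y)-\sum_{\eta\in\Xi}v_\eta\sum_{k<N}\h^kb_k(\eta)\Big|\lesssim_N\h^{N(1-\gamma)}\sum_{\eta\in\Xi}|v_\eta| .
\end{equation}

\begin{theorem}\label{T:main}
Assume A1 and A3, and let $c_0>0$. In each of the following cases the Van Vleck formula holds with loss $\gamma$, provided that $\gamma<1$.
\begin{enumerate}[label=(\alph*)]
\item A2 holds, A4 holds with $\varrho=c_0\h^{2\lambda+2\delta}$, and $\gamma=5\lambda+3\delta$.
\item $d=1$, A2 holds, A4 holds with $\varrho=\infty$, and $\gamma=\max(5\lambda+\delta,\,4\lambda+2\delta)$.
\item A2$'$ holds, A4 holds with $\varrho=c_0\h^{\lambda+2\delta}$, and $\gamma$ is any number greater than $3\lambda+3\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $d\ge1$. In each of the following cases there are data satisfying A1, A3 and the stated assumptions, for some $c_0>0$, such that $\Xi\ne\emptyset$ and
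\[
\Big|K(x,y)-\sum_{\eta\in\Xi}v_\eta b_0(\eta)\Big|\gtrsim\sum_{\eta\in\Xi}|v_\eta|
\]
along a sequence $\h\to0$.
\begin{enumerate}[label=(\alph*)]
\item A2, A4 with $\varrho=c_0\h^{2\lambda+2\delta}$, and $5\lambda+3\delta\ge1$.
\item A2, A4 with $\varrho=\infty$, and $\max(5\lambda+\delta,\,4\lambda+2\delta)\ge1$.
\item A2$'$, A4 with $\varrho=c_0\h^{\lambda+2\delta}$, and $3\lambda+3\delta\ge1$.
\end{enumerate}
\end{theorem}

Since A4 is local in case (a), it can be dropped altogether at the price of a small exceptional set.

\begin{corollary}\label{C:most}
Assume A1, A2, A3 and $5\lambda+3\delta<1$. For every $y$, the Van Vleck formula holds with loss $5\lambda+3\delta$ for all $x$ outside a set of measure $O(\h^{\delta-(d-1)\lambda})$. In particular, if $(3d+2)\lambda<1$, it holds with some loss $\gamma<1$ outside a set whose measure is a positive power of $\h$.
\end{corollary}

\noindent\textbf{Remarks.}
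\begin{enumerate}[label=\textbf{\arabic*}.]
\item All constants depend only on $d$, the exponents, $\Theta$, and the constants in the assumptions. The loss in \cite{Blair} is $12\lambda+3\delta$. The expansion there concerns an operator within $O(\h^\infty)$ of $U_t\hat\Theta$ in the $L^2$ operator norm, whereas \eqref{vv} concerns the true kernel.

\item Suppose that $|\partial^\alpha\kappa_s|\lesssim_\alpha e^{\Gamma|\alpha||s|}$ and $\delta=0$. The formula is then valid for $|t|\le c\,\Gamma^{-1}|\log\h|$. The result of \cite{Blair} allows any $c<1/24$, and case (a) allows any $c<1/5$. If $H_0$ is autonomous, then A2$'$ holds and case (c) allows any $c<1/3$.

\item The fifth remark after \cite[Theorem 1.2]{Blair} raises the problem of trajectories which miss $x$ by less than $\h^{1/2}$. Case (a) shows that no assumption is needed on those which miss it by more than $\h^{2\lambda+2\delta}$. For small $\lambda$ this distance can be almost as small as $\h^{2/3}$.

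\item Case (c) is deduced from Proposition \ref{P:slice}. That proposition applies for $|t|\le C|\log\h|$ with \emph{any} $C$, under a stability hypothesis on the boundary value problem.

\item Some questions remain open for $\varrho=\infty$. Under A2 we have the optimal range when $d=1$ or $\delta=0$. For $d\ge2$ and $\delta>0$ we do not know whether the range in (b) is sufficient. Under A2$'$ with $\varrho=\infty$, our examples only show failure for $2\lambda+2\delta\ge1$. All our examples are time dependent, and the one for $5\lambda+\delta\ge1$ uses $H_1\ne0$ and $t\approx\h^{-\lambda}$, as the hypotheses of \cite{Blair} permit.
\end{enumerate}

\subsection{Notation}\label{notation}

A quantity is \emph{polynomially bounded} if it is $O(\h^{-C})$ for some $C$, and \emph{negligible} if it is $O(\h^\infty)$. For $\rho=(\rho_1,\dots,\rho_n)$ we write $u\in M\Sy(\rho)$ if $|\partial^\alpha u|\lesssim_\alpha M\rho^{-\alpha}$ for all $\alpha$. A scalar $\rho$ stands for $(\rho,\dots,\rho)$. The notation $T:\Sy\to M\Sy$ means that each seminorm of $Tu$ is at most a constant times $M$ times finitely many seminorms of $u$. Balls are denoted by $\BB(p,r)$. Reversing time if necessary, we take $t>0$.

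\section{Stationary phase asymptotics}

The matrix $w'^T\Pi'$ is symmetric, because $\Pi\cdot dw$ is closed. Hence
\begin{equation}\label{norm}
|Z_\sigma v|^2=|\Pi'v|^2+\sigma^2|w'v|^2\qquad(v\in\mathbb C^n).
\end{equation}
By \eqref{lag} we have $\nabla\Phi_\sigma=Z_\sigma^Tw$, so that $X_j\Phi_\sigma=w_j$. Integration by parts and the Leibniz rule give
\begin{equation}\label{ibp}
I_\sigma(w_ja)=\h\,I_\sigma(\Dc_ja),\qquad \Dc_j(w_ka)=w_k\Dc_ja+i(X_jw_k)a .
\end{equation}
Wherever we use this, compact support or rapid decay rules out boundary terms.

\begin{proof}[Proof of Theorem \ref{T:sp}]
Put $\Lc_\sigma=\frac12\sum_j\Dc_j^2$. Since $\sum_jX_jw_j=\tr(Z_\sigma^{-1}w')$, \eqref{ibp} gives
\[
I_\sigma(|w|^2a)=i\h\,I_\sigma\big(\tr(Z_\sigma^{-1}w')\,a\big)+2\h^2I_\sigma(\Lc_\sigma a).
\]
Also $\partial_\sigma e^{i\Phi_\sigma/\h}=-\frac1{2\h}|w|^2e^{i\Phi_\sigma/\h}$ and $\partial_\sigma m_\sigma=\frac i2\tr(Z_\sigma^{-1}w')m_\sigma$. The trace terms cancel, and we obtain the exact identity
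\begin{equation}\label{heat}
\frac d{d\sigma}I_\sigma(a_\sigma)=I_\sigma(\partial_\sigma a_\sigma-\h\Lc_\sigma a_\sigma).
\end{equation}
Define $a^0_\sigma=a$ and $a^k_\sigma=\int_1^\sigma\Lc_\tau a^{k-1}_\tau\,d\tau$. By hypothesis $a^k_\sigma\in\h^{-k\gamma}\Sy(\rho)$ uniformly in $\sigma$. As $\sigma\to\infty$, $a^k_\sigma$ converges uniformly to $L_ka$, where $L_k$ is a differential operator. For $a_\sigma=\sum_{k<N}\h^ka^k_\sigma$, identity \eqref{heat} becomes
\begin{equation}\label{rem}
\frac d{d\sigma}I_\sigma(a_\sigma)=-\h^NI_\sigma(\Lc_\sigma a^{N-1}_\sigma).
\end{equation}

Take $w$ as the variable of integration. The factor $(\sigma/2\pi\h)^{n/2}e^{-\sigma|w|^2/2\h}$ is a probability density which concentrates at $w=0$. The factor $\sigma^{-n/2}m_\sigma/|\det w'|$ is polynomially bounded, uniformly in $\sigma$. Thus $|I_\sigma(u)|\lesssim\h^{-C}\sup|u|$ for $u$ supported in $\mathcal B$, and for fixed $\h$
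\[
\lim_{\sigma\to\infty}I_\sigma(a_\sigma)=\varsigma\,e^{iS(z_0)/\h}|\det w'(z_0)|^{-1/2}\sum_{k<N}\h^kL_ka(z_0).
\]
Integrating \eqref{rem} over $[1,\infty)$ proves the expansion with error $O(\h^{N(1-\gamma)-C})$, where $C$ does not depend on $N$. Applying this with a larger $N$ and estimating the extra terms gives the stated error.
\end{proof}

We will verify the hypothesis on $\Dc_j$ as follows. For a matrix function $Z$, the derivative $\partial^\alpha Z^{-1}$ is a linear combination of products $(Z^{-1}\partial^{\alpha_1}Z)\cdots(Z^{-1}\partial^{\alpha_l}Z)Z^{-1}$ with $\sum\alpha_i=\alpha$. So if $\|Z^{-1}\partial^\alpha Z\|\lesssim_\alpha\rho^{-\alpha}$ for all $\alpha$, then
\begin{equation}\label{inv}
Z^{-1}\in(\sup\|Z^{-1}\|)\,\Sy(\rho),\qquad\partial_k\log\det Z\in\rho_k^{-1}\Sy(\rho).
\end{equation}
If in addition $\|Z^{-1}\partial^\alpha G\|\lesssim_\alpha\rho^{-\alpha}$ for all $\alpha$, then $Z^{-1}G\in\Sy(\rho)$. Note also that
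\begin{equation}\label{Dform}
\Dc_j=iX_j+i\dv X_j+\tfrac i2X_j\log\det Z_\sigma .
\end{equation}

\begin{lemma}\label{L:ns}
Suppose that $|\partial^\alpha(w,\Pi)|\lesssim_\alpha\omega^{|\alpha|}$ for $|\alpha|\ge1$, where $\omega\ge1$ is polynomially bounded. Let $\sigma=1$ and $0<r\le\omega^{-2}$.
\begin{enumerate}[label=(\roman*)]
\item $X_jw_k\in\Sy(r)$ and $\Dc_j:\Sy(r)\to r^{-1}\Sy(r)$.
\item Let $a\in\Sy(r)$, and suppose that $\int_{\supp a}e^{-|w|^2/2\h}dz$ is polynomially bounded. Suppose also that $1=\sum G_jw_j$ near $\supp a$, with $G_j\in r\h^{-\gamma}\Sy(r)$ and $\gamma<1$. Then $I_1(a)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{norm}, $\|Z_1^{-1}\|\le1$ and $\|w'Z_1^{-1}\|\le1$. For $\alpha\ne0$, the matrices $\partial^\alpha w'$ and $\partial^\alpha Z_1$ are $O(\omega^{|\alpha|+1})=O(r^{-|\alpha|})$. Since $X_jw_k=(w'Z_1^{-1})_{kj}$, part (i) follows from the product formula for $\partial^\alpha Z_1^{-1}$, \eqref{inv} and \eqref{Dform}. For (ii), iterate the identity $I_1(a)=\h\sum I_1(\Dc_j(G_ja))$. Each step gains $\h^{1-\gamma}$.
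\end{proof}

The next lemma supplies the functions $G_j$. The point of part (ii) is that no upper bound on $f'$ enters.

\begin{lemma}\label{L:zeros}
Let $\omega,\beta\ge1$ and $E\subset\RR^\nu$. Let $f:\RR^\nu\to\RR^\nu$ satisfy $|\partial^\alpha f|\lesssim_\alpha\omega^{|\alpha|}$ for $|\alpha|\ge2$. Assume one of the following.
\begin{enumerate}
\item[(L)] $\|(f')^{-1}\|\lesssim\beta$ at the points of $E$ where $|f|\le c_0\omega^{-2}\beta^{-2}$, and $r=c\,\omega^{-2}\beta^{-1}$.
\item[(G)] $\nu=1$, $|f'|\gtrsim\beta^{-1}$ on $E$, and $r=c\min(\omega^{-2},\omega^{-3/2}\beta^{-1/2})$.
\end{enumerate}
If the constant $c$ is small enough, the following hold whenever $\BB(p_0,4r)\subset E$.
\begin{enumerate}[label=(\roman*)]
\item If $f(p_0)=0$, then on $\BB(p_0,2r)$ the map $f$ is injective, $\|(f')^{-1}\|\lesssim\beta$, and $\|(f')^{-1}\partial^\alpha f'\|\lesssim_\alpha r^{-|\alpha|}$.
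\item If $f$ has no zero in $\BB(p_0,r/3)$, there is a unit vector $e$ with $1/(e\cdot f)\in(\beta/r)\Sy(r)$ on $\BB(p_0,r/12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (L), and let $C_1\beta$ be the bound on $(f')^{-1}$. On balls of radius $2r$, $f'$ varies by $O(c/\beta)$. This gives (i).

For (ii), put $\epsilon_0=r/(20C_1\beta)$. Suppose that $|f(p)|\le\epsilon_0$ at some $p\in\BB(p_0,r/6)$. Then (L) applies at $p$, and $u\mapsto u-f'(p)^{-1}f(u)$ is a contraction of the closed ball of radius $r/7$ about $p$. Its fixed point is a zero of $f$ in $\BB(p_0,r/3)$, which is excluded. So $|f|\ge\epsilon_0$ on $\BB(p_0,r/6)$.

Let $f_0$ be the affine Taylor polynomial of $f$ at $p_0$. On $\BB(p_0,r/6)$ we have $f-f_0\in(r/\beta)\Sy(r)$, and $|f-f_0|\le\epsilon_0/4$ if $c$ is small. The image of this ball under $f_0$ is a convex set at distance at least $3\epsilon_0/4$ from the origin. Hence $e\cdot f_0\ge3\epsilon_0/4$ on the ball, for some unit vector $e$. A positive affine function $g$ on $\BB(p_0,r/6)$ satisfies $|\nabla g|\le12g/r$ on $\BB(p_0,r/12)$. On the smaller ball we therefore have $e\cdot f\ge\epsilon_0/2$ and $|\partial^\alpha(e\cdot f)|\lesssim_\alpha r^{-|\alpha|}\,e\cdot f$. This proves (ii).

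Assume (G). We use the argument behind Glaeser's inequality \cite{Glaeser}. We may take $f'>0$ on $\BB(p_0,4r)$. For $p\in\BB(p_0,3r)$,
\[
0<f'(p\pm r)\le f'(p)\pm rf''(p)+C\omega^3r^2,
\]
and $\omega^3r^2\le c^2/\beta$. So $|f''|\le2f'/r$ on this ball, and $f'\approx f'(p_0)$ there. For $k\ge2$ we have $|f^{(k+1)}|\lesssim\omega^{k+1}\lesssim f'r^{-k}$. This gives (i). In (ii), monotonicity gives $|f|\gtrsim rf'(p_0)\gtrsim r/\beta$ on $\BB(p_0,r/12)$, and the same derivative bounds finish the proof.
\end{proof}

\section{The Van Vleck formula on long time scales}

Until \S\ref{SS:slice} we assume A1 and A2 with $5\lambda<1$, and we write $\omega=\h^{-\lambda}$, $\beta=\h^{-\delta}$.

\subsection{The phase and the linearized flow}

For $0\le s\le t$ take $n=2d$, $S=S_s$ and
\[
w=(w^{(1)},w^{(2)})=(q_s-x,\;q-y),\qquad\Pi=(p_s,\,-p).
\]
Then \eqref{lag} holds, $\Phi_1$ is the Herman--Kluk phase, and $|\det w'|=|\det B_s|$. We drop the subscript $s$ on the blocks of $d\kappa_s$ and put
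\[
Y=A+D+i(\sigma^{-1}C-\sigma B),\qquad P=Y^{-1}(D-i\sigma B).
\]
Block elimination gives $\det Z_\sigma=\det(i\sigma Y)$ and
\begin{equation}\label{Zinv}
Z_\sigma=\begin{pmatrix}i\sigma A-C&i\sigma B-D\\ i\sigma I&I\end{pmatrix},\qquad
Z_\sigma^{-1}=\begin{pmatrix}(i\sigma)^{-1}Y^{-1}&(i\sigma)^{-1}P\\ -Y^{-1}&I-P\end{pmatrix}.
\end{equation}
By \eqref{norm}, $|Z_\sigma(u,v)|^2\ge\sigma^2|u|^2+|v|^2$. Therefore $\|Y^{-1}\|\le1$ and $\|P\|\le1$. Since $B^TD$ is symmetric, $|(D-i\sigma B)v|\ge\sigma|Bv|$. Writing $Y^{-1}=P(D-i\sigma B)^{-1}$, we conclude that
\begin{equation}\label{Ybd}
\|Y^{-1}\|\le\min\big(1,\;\sigma^{-1}\|B^{-1}\|\big).
\end{equation}

\subsection{The Herman--Kluk approximation}

Here $\sigma=1$. We follow the construction of Robert \cite{Robert}. We give the proof because we need pointwise remainder estimates, and because we must keep track of factors of $t$, which may be a power of $\h^{-1}$. Let
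\[
\varphi_z(x)=(\pi\h)^{-d/4}e^{ip\cdot(x-q)/\h-|x-q|^2/2\h},\qquad Tu(z)=(2\pi\h)^{-d/2}\langle u,\varphi_z\rangle .
\]
The map $T$ is an isometry of $L^2$. Let $\Hc^k_s$ be the space with norm $\|\langle z-\kappa_s(y,0)\rangle^kTu\|_{L^2}$. For $k>d$ the inversion formula gives $\|u\|_{L^\infty}\lesssim\h^{-C}\|u\|_{\Hc^k_s}$. For an amplitude $a(s,z)$ define
\begin{equation}\label{Vdef}
V_su=(2\pi\h)^{-d/2}\int e^{iS_s/\h}\det(Y/2)^{1/2}\,a\;\varphi_{\kappa_s(z)}\,Tu(z)\,dz ,
\end{equation}
with the square root equal to $1$ at $s=0$. The kernel of $V_s$ is $(2\pi i\h)^{-d/2}I_1(a)$, for a suitable branch $m_1$.

\begin{proposition}\label{P:HK}
Let $\Theta$ be as in A3, or let $\Theta\equiv1$. There are amplitudes $a_j(s,\cdot)\in\omega^{5j}\Sy(\omega^{-2})$, with
\[
a_0(s,z)=\Theta(p)\exp\Big(-i\int_0^sH_1(\tau,\kappa_\tau(z))\,d\tau\Big),
\]
which are obtained from $\Theta$ by differential operators whose coefficients have polynomially bounded derivatives. Given $k$ and $N$, the following hold for $a=\sum_{j<J}\h^ja_j$ when $J$ is large enough.
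\begin{enumerate}[label=(\roman*)]
\item If $\Theta\equiv1$, then $U_t-V_t:\Hc^k_0\to\Hc^k_t$ has norm $O(\h^N)$. Moreover $U_t:\Hc^k_0\to\Hc^k_t$ is polynomially bounded.
\item If $\Theta$ is as in A3, then $V_t\delta_y$ is polynomially bounded in $\Hc^k_t$, and $\|(U_t\hat\Theta-V_t)\delta_y\|_{\Hc^k_t}\lesssim\h^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Transport equations.} Write $\Sy=\Sy(\omega^{-2})$ and $\xi=q_s-x$. Expand $H$ in a Taylor series about $\kappa_s(z)$, as in \cite[Lemma 3.1]{Robert}. The constant and linear terms of $H_0$ cancel against $\partial_s\Phi_1$, which leaves
\[
(i\h\partial_s-\hat H)e^{i\Phi_1/\h}=-e^{i\Phi_1/\h}\sum_{2\le2j+|\nu|\le2J}\h^jc_{j\nu}(s,z)\,\xi^\nu+\text{remainder}.
\]
The remainder is $\h^{J}$ times the same expression $e^{i\Phi_1/\h}$ with the Gaussian profile in $x$ replaced by one from a bounded set of Schwartz functions. The terms with $2j+|\nu|=2$ are
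\[
\h H_1+\tfrac12Q\xi\cdot\xi+\tfrac\h2\tr R,\qquad Q=H_{qq}+i(H_{qp}+H_{pq})-H_{pp},\quad R=H_{pp}-iH_{qp},
\]
where the subscripts denote second derivatives of $H_0$ at $\kappa_s(z)$. Apart from $H_1$ itself, all the coefficients lie in $\Sy$, by A1 and A2.

By \eqref{ibp}, Lemma \ref{L:ns}(i) and induction on $|\nu|$,
\[
I_1(\xi^\nu u)=\sum_{|\nu|/2\le l\le|\nu|}\h^lI_1(R_{\nu l}u),\qquad R_{\nu l}:\Sy\to\omega^{2(2l-|\nu|)}\Sy .
\]
The differential operators $R_{\nu l}$ do not depend on $x$ or $y$. If $n=j+l$, then $2l-|\nu|\le2n-2$. So, up to the remainder, $(i\h\partial_s-\hat H)V_s$ has the form \eqref{Vdef} with amplitude
\[
i\h\,\partial_sa-\sum_{n\ge1}\h^n\mathcal M_na,\qquad\text{where }\mathcal M_n:\Sy\to\omega^{4(n-1)}\Sy\ \text{ for }n\ge2 .
\]
By \eqref{Zinv}, $iX_j\xi_k=((A-iB)Y^{-1})_{kj}$. Hence $\mathcal M_1$ is multiplication by
\[
H_1+\tfrac12\tr\big(Q(A-iB)Y^{-1}+R-i\dot YY^{-1}\big).
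\]
The linearized Hamilton equations give $i\dot Y=Q(A-iB)+RY$, so $\mathcal M_1=H_1$. We now solve
\[
i\partial_sa_j=H_1a_j+\sum_{n=2}^{j+1}\mathcal M_na_{j+1-n},\qquad a_j(0)=\frac1{j!}\Big(-\frac\Delta4\Big)^j\Theta .
\]
The integrating factor $\exp(-i\int_0^sH_1)$ lies in $\Sy$, because its phase has derivatives $O(t\omega^{|\alpha|})=O(\omega^{2|\alpha|})$ for $\alpha\neq0$. Since $t\lesssim\omega$, induction gives $a_j\in\omega^{5j}\Sy$.

\emph{Error estimates.} The operator $\Ec_s=(i\h\partial_s-\hat H)V_s$ is now a finite sum of operators of the form \eqref{Vdef}, with uniformly Schwartz profiles and amplitudes $O((\h\omega^5)^J)$. The inner product of such a packet with $\varphi_{z'}$ decays rapidly in $|z'-\kappa_s(z)|/\sqrt\h$. The map $\kappa_s$ preserves volume, and $\kappa_s^{\pm1}$ have Lipschitz constants $O(\omega)$. By Schur's test, $V_s$ and $\Ec_s$ map $\Hc^k_0$ to $\Hc^k_s$ with norms $O(\omega^{k+d/2})$ and $O(\omega^{k+d/2}(\h\omega^5)^J)$. Their adjoints map back with the same bounds. In the rest of the proof, ``small'' means $O(\h^{N'})$ with $N'$ as large as we wish once $J$ is large.

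Let $\Theta\equiv1$, so that $V_0=I$. By Duhamel's formula, $V_s-U_s$ is small on $L^2$, so $V_s$ is invertible there. Since
\[
\partial_s(V_s^*V_s)=\frac i\h(\Ec_s^*V_s-V_s^*\Ec_s),
\]
the operator $V_s^*V_s-I$ is small on $\Hc^k_0$. Hence $V_s^{-1}=(V_s^*V_s)^{-1}V_s^*$ is polynomially bounded from $\Hc^k_s$ to $\Hc^k_0$. Solve $\partial_sG_s=\frac i\h V_s^{-1}\Ec_sG_s$, $G_0=I$, in the bounded operators on $\Hc^k_0$. Then $G_s-I$ is small, and $U_s=V_sG_s$ by uniqueness for the Schr\"odinger equation. This proves (i). It also shows that $U_s^{-1}:\Hc^k_s\to\Hc^k_0$ is polynomially bounded.

Now let $\Theta$ be as in A3. The amplitudes are supported where $p\in\supp\Theta$, and on that set $T\delta_y$ has polynomially bounded weighted norm. So $V_s\delta_y$ is polynomially bounded in $\Hc^k_s$, and $\Ec_s\delta_y$ is small there. The operator $V_0$ is the Fourier multiplier with symbol $e^{\h\Delta/4}a(0)$, and this symbol is $\Theta+O(\h^J)$ in the Schwartz topology. Part (ii) follows from
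\[
(V_t-U_t\hat\Theta)\delta_y=U_t(V_0-\hat\Theta)\delta_y-\frac i\h\int_0^tU_tU_s^{-1}\Ec_s\delta_y\,ds .\qedhere
\]
\end{proof}

Thus $K(x,y)=(2\pi i\h)^{-d/2}I_1(a)$, with $s=t$, up to an arbitrarily high power of $\h$.

\subsection{Non-stationary points}\label{SS:ns}

Consider cases (a) and (b) of Theorem \ref{T:main}. Apply Lemma \ref{L:zeros} to $f(p)=q_t(y,p)-x$ and $E=\supp\Theta$, using (L) in case (a) and (G) in case (b). Put $r_0=c\,\omega^{-2}\beta^{-1}\le r$. In both cases
\begin{equation}\label{budget}
\omega^5+r_0^{-2}+\omega\beta r^{-2}\lesssim\h^{-\gamma}.
\end{equation}

The function $\Theta$ vanishes to infinite order on the boundary of $E$, and $r\le\h^{2\lambda}$. So within distance $O(r)$ of the complement of $E$, all derivatives of $\Theta$ are negligible, and so are the amplitudes $a_j$. Let $\Xi'$ be the set of $\eta\in\Xi$ with $\BB(\eta,4r)\subset E$. For $\eta\in\Xi\setminus\Xi'$ the coefficient $b_0(\eta)$ is negligible, and we put $b_k(\eta)=0$ for $k\ge1$.

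Fix $\chi\in C_c^\infty(\BB(0,1))$ equal to $1$ on $\BB(0,1/2)$. For $\eta\in\Xi'$ let $\chi_\eta(p)=\chi((p-\eta)/r)$. These functions have disjoint supports, by Lemma \ref{L:zeros}(i). We claim that $I_1\big((1-\sum\chi_\eta)a\big)$ is negligible.

Split the amplitude into polynomially many pieces in $\Sy(r)$, each supported where $p$ lies in some ball $\BB(p_0,r/12)$. If $\BB(p_0,5r)\not\subset E$, the piece is negligible. Otherwise any zero of $f$ in $\BB(p_0,r/3)$ belongs to $\Xi'$, and the presence of such a zero makes the piece vanish. In the remaining case, Lemma \ref{L:zeros}(ii) gives a unit vector $e$ with $1/(e\cdot f)\in(\beta/r)\Sy(r)$. Now
\[
f(p)=w^{(1)}-\bar A\,w^{(2)},\qquad\bar A=\int_0^1A(y+\tau(q-y),p)\,d\tau\in\omega\,\Sy(r).
\]
Hence $1=\sum G_jw_j$ with $G=(e,-\bar A^Te)/(e\cdot f)\in(\omega\beta/r)\Sy(r)$. The claim follows from Lemma \ref{L:ns}(ii) and \eqref{budget}.

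\subsection{Stationary points}\label{SS:st}

\begin{proof}[Proof of Theorem \ref{T:main}(a) and (b)]
Fix $\eta\in\Xi'$. In $I_1(\chi_\eta a)$ we may insert the factor $\chi((q-y)/r_0)$ with a negligible error, since $r_0^2\gtrsim\h^\gamma$. We apply Theorem \ref{T:sp} with
\[
\mathcal B=\BB(y,r_0)\times\BB(\eta,r),
\]
and with $\rho$ equal to $r_0$ in the $q$ variables and to $r$ in the $p$ variables.

On $\mathcal B$ we have $\|B(q,p)-B(y,p)\|\lesssim c/\beta$, so $\|B^{-1}\|\lesssim\beta$. For each $q$ the map $p\mapsto q_t(q,p)$ is injective: in case (a) because $B$ is close to a constant matrix, and in case (b) by monotonicity. So $w$ is injective on $\mathcal B$.

We claim that, uniformly in $\sigma\ge1$,
\begin{equation}\label{key}
\|Y^{-1}\partial^\alpha(\sigma B)\|\lesssim_\alpha\rho^{-\alpha}\qquad(\alpha\ne0).
\end{equation}
By \eqref{Ybd} the left side is $O(\beta\omega^{|\alpha|+1})$. In case (a) this suffices. In case (b) it suffices if $\alpha$ contains a $q$ derivative, because $\beta\omega^2\le r_0^{-1}$. It also suffices if $|\alpha|\ge2$, because $\beta\omega^3\le r^{-2}$. For the remaining derivative, Lemma \ref{L:zeros}(i) gives
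\[
|\partial_pB(q,p)|\lesssim r^{-1}|B(y,p)|+\omega^3r_0\lesssim r^{-1}|B(q,p)|,
\]
while $|Y|\ge\sigma|B|$ by \eqref{Ybd}. This proves \eqref{key}.

For $\alpha\ne0$, the derivatives $\partial^\alpha$ of $A$, $C$ and $D$ are $O(\omega^{|\alpha|+1})=O(\rho^{-\alpha})$, and $\|Y^{-1}\|\le1$. So \eqref{inv} applies to $Y$. Together with $I-P=Y^{-1}(A+i\sigma^{-1}C)$, it gives
\[
Y^{-1}\in\min(1,\beta/\sigma)\,\Sy(\rho),\qquad P\in\Sy(\rho),\qquad I-P\in\min(1,\omega\beta/\sigma)\,\Sy(\rho).
\]
By \eqref{Zinv} and \eqref{Dform} we may therefore take
\[
\ell(\sigma)=\frac1{\sigma r_0}+\frac1r\min\Big(1,\frac{\omega\beta}\sigma\Big),\qquad
\int_1^\infty\ell(\sigma)^2\,d\sigma\lesssim r_0^{-2}+\omega\beta r^{-2}\lesssim\h^{-\gamma}.
\]
Theorem \ref{T:sp} now gives the term of \eqref{vv} belonging to $\eta$, with
\[
b_k(\eta)=\sum_{j+l=k}(L_la_j)(t,y,\eta)=O(\h^{-k\gamma}).
\]
The unimodular constant $i^{-d/2}\varsigma$ depends only on the trajectory. To identify it, freeze $t,x,y$, take $\Theta$ supported near $\eta$, and let $\h\to0$. Comparison with the classical formula shows that it equals $e^{-i\pi\theta_\eta/2}$. Finally $|v_\eta|\gtrsim1$, so when $\Xi\ne\emptyset$ the negligible errors are absorbed by the right side of \eqref{vv}.
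\end{proof}

\begin{proof}[Proof of Corollary \ref{C:most}]
Let $r=\omega^{-2}\beta^{-1}$, and cover $\supp\Theta$ by $O(r^{-d})$ balls of radius $r$. Suppose that one of them contains a point $p$ at which $B(y,p)$ has a singular value less than $1/\beta$. Then $q_t(y,\cdot)$ maps this ball into a box with $d-1$ sides of length $O(\omega r)$ and one side of length $O(r/\beta+\omega^2r^2)=O(r/\beta)$. The $r/\beta$-neighborhoods of all these boxes have total measure $O(\omega^{d-1}/\beta)$. Every $x$ outside them satisfies the hypothesis of Theorem \ref{T:main}(a).
\end{proof}

\subsection{Time slicing}\label{SS:slice}

Now assume only A1, A3 and $t\lesssim|\log\h|$. Fix $\epsilon>0$ and put $\Omega=\h^{-\epsilon}$. By \cite[Lemma 2.2]{BoRo}, there is $\Gamma_0$ such that $|\partial^\alpha\kappa_{s,s'}|\lesssim_\alpha e^{\Gamma_0|\alpha||s-s'|}$ for $|\alpha|\ge1$. So we can fix $m$, independent of $\h$, such that with $t_j=jt/m$ each interval $[t_{j-1},t_j]$ satisfies A2 with exponent $\epsilon$.

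For $\mathbf z=(z_1,\dots,z_m)\in\RR^{2dm}$, write $z_j=(q_j,p_j)$ and $\tilde z_j=(\tilde q_j,\tilde p_j)=\kappa_{t_j,t_{j-1}}(z_j)$. The defects of this broken trajectory are recorded by
\[
w(\mathbf z)=\Big(q_1-y,\ \Big(\frac{\tilde z_j-z_{j+1}}{\sqrt2}\Big)_{j<m},\ \tilde q_m-x\Big).
\]

\begin{proposition}\label{P:slice}
Let $\mu\ge0$, $c_1>0$ and $\gamma=3\mu+5\epsilon<1$. Suppose that $\|w'(\mathbf z)^{-1}\|\lesssim\h^{-\mu}$ whenever $p_1\in\supp\Theta$ and $|w(\mathbf z)|\le c_1\h^{2\mu+2\epsilon}$. Then the Van Vleck formula holds with loss $\gamma$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{P:HK} on each interval, with the given $\Theta$ on the first and with $\Theta\equiv1$ on the others. Center all the weights on the trajectory of $(y,0)$. Up to an arbitrarily high power of $\h$, $K(x,y)$ is then the kernel of a product of $m$ operators of the form \eqref{Vdef}. We compute this kernel using
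\[
\langle\varphi_z,\varphi_{z'}\rangle=\exp\Big(\frac i{2\h}(p+p')\cdot(q'-q)-\frac{|z-z'|^2}{4\h}\Big).
\]
The resulting phase is $\Phi_1$, with $w$ as above and
\[
\Pi=\Big(-p_1,\ \Big(\frac{\tilde p_j+p_{j+1}}{\sqrt2},\,-\frac{\tilde q_j+q_{j+1}}{\sqrt2}\Big)_{j<m},\ \tilde p_m\Big),
\]
\[
S=\sum_{j\le m}S^{(j)}(z_j)-\frac12\sum_{j<m}(\tilde q_j+q_{j+1})\cdot(\tilde p_j-p_{j+1}).
\]
Here $S^{(j)}$ is the action over the $j$th interval. From $dS^{(j)}=\tilde p_j\cdot d\tilde q_j-p_j\cdot dq_j$ we get $dS=\Pi\cdot dw$. Up to a translation, $(w,\Pi)$ is an orthogonal image of $(z_j,\tilde z_j)_j$, so \eqref{lag} holds. Moreover $\Pi-iw$ is a fixed invertible complex affine function of $(p_j+iq_j,\ \tilde p_j-i\tilde q_j)_j$. Hence $\det Z_1$ is a constant multiple of the product of the determinants $\det Y$ of the $m$ intervals. The kernel is therefore $c_m\h^{-d/2}I_1(a)$, where $c_m\ne0$ is a constant and $a$ is the product of the $m$ amplitudes. The coefficient of $\h^k$ in $a$ lies in $\Omega^{5k}\Sy(\Omega^{-2})$.

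The broken trajectory lies within $O(\Omega^m|w|)$ of the true trajectory issuing from $(y,p_1)$. By the Gaussian factor, we may thus restrict the integral to a ball of polynomially bounded radius. Put $M=\h^{-\mu}$ and $r=c\,\Omega^{-2}M^{-1}$. Apply Lemma \ref{L:zeros}(L) to $f=w$ and $E=\{p_1\in\supp\Theta\}$, with $\Omega,M$ in place of $\omega,\beta$. Decompose the amplitude as in \S\ref{SS:ns}, now in the variable $\mathbf z$. The pieces away from the zeros of $w$ are negligible by Lemma \ref{L:ns}(ii), with $G=e/(e\cdot w)$, because $Mr^{-2}\lesssim M^3\Omega^4\le\h^{-\gamma}$.

On the ball of radius $r$ about a zero, \eqref{norm} gives $\|Z_\sigma^{-1}\|\lesssim\min(1,M/\sigma)$. Consequently
\[
\|Z_\sigma^{-1}\partial^\alpha Z_\sigma\|\lesssim M\Omega^{|\alpha|+1}\lesssim r^{-|\alpha|}\qquad(\alpha\ne0).
\]
Theorem \ref{T:sp} applies with $\ell(\sigma)=r^{-1}\min(1,M/\sigma)$, for which $\int\ell^2\lesssim Mr^{-2}\lesssim\h^{-\gamma}$.

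The zeros of $w$ in $E$ correspond to the elements $\eta\in\Xi$. At such a zero $S=S_t(y,\eta)$, and the leading amplitude is $b_0(\eta)$. The prefactor $c_m\varsigma|\det w'|^{-1/2}$ depends only on $m$ and the trajectory. Freezing $t$ and letting $\h\to0$, as in \S\ref{SS:st}, identifies it with $(2\pi)^{-d/2}e^{-i\pi\theta_\eta/2}|\det B_t|^{-1/2}$. Since $|v_\eta|^{-1}$ is polynomially bounded, the negligible errors are absorbed as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
We check the hypothesis of Proposition \ref{P:slice} with $\mu=\lambda+\delta$, and with $\epsilon$ and $c_1$ small. Let $p_1\in\supp\Theta$ and $|w(\mathbf z)|\le c_1\h^{2\mu+2\epsilon}$. Let $\mathbf z^*$ be the unbroken trajectory issuing from $(y,p_1)$. Removing the jumps one at a time and using A2$'$, we get
\[
|\mathbf z-\mathbf z^*|+|q_t(y,p_1)-x|\lesssim\h^{-\lambda}|w(\mathbf z)|\le c_1\h^{\lambda+2\delta+2\epsilon}.
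\]
So A4 applies at $p_1$. Also $\|w'(\mathbf z)-w'(\mathbf z^*)\|\lesssim\Omega^2|\mathbf z-\mathbf z^*|\lesssim c_1\h^\mu$. It therefore suffices to prove that $\|w'(\mathbf z^*)^{-1}\|\lesssim\h^{-\mu}$.

By linearity, we need only bound the solution $\zeta(s)$ of the linearized flow which has vanishing position component at both ends and jumps by a unit vector $e$ at a single time $t_k$, $0\le k\le m$. Its initial value $(0,v)$ is determined by the condition that $-B_tv$ be the position component of $d\kappa_{t,t_k}e$. Thus $|v|\lesssim\h^{-\delta}e^{\Gamma(t-t_k)}$. Before the jump we get
\[
|\zeta(s)|\lesssim e^{\Gamma s}|v|\lesssim\h^{-\delta}e^{\Gamma t}\lesssim\h^{-\mu}.
\]
The upper right block of $(d\kappa_t)^{-1}$ is $-B_t^T$. So the same argument, run backwards from time $t$, bounds $\zeta$ after the jump.
\end{proof}

\section{Sharpness of the ranges}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
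Decreasing $\lambda$ or $\delta$ strengthens the assumptions, so we may suppose that the relevant inequality is an equality. It suffices to treat $d=1$, since in higher dimensions we can add free motion for unit time in the other variables. Take $y=0$ and $\Theta=1$ near $0$. Put
\[
W=\h^{-\lambda},\qquad\beta=\Lambda\h^{-\delta},\qquad M=W\beta,
\]
where $\Lambda$ is a constant to be chosen. Note that $M\to\infty$.

Let $F$ have uniformly bounded derivatives of order at least two. Multiplying each Hamiltonian by a cutoff in time, we run three stages in succession:
\begin{itemize}
\item the Hamiltonian $-qp$, until the flow is $(q,p)\mapsto(q/W,Wp)$;
\item the Hamiltonian $W^{-2}F(p)$, for unit time;
\item the Hamiltonian $qp$, until $q$ has been multiplied by $W^2$.
\end{itemize}
After the first stage the flow has the form
\[
(q,p)\mapsto\big(\theta W^{-1}q+\theta\tau W^{-2}F'(Wp),\ Wp/\theta\big),\qquad1\le\theta\le W^2,\quad0\le\tau\le1 .
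\]
So A1 and A2 hold with uniform constants. With $u=Wp$ and $h=\h W^2$, we have $q_t(0,p)=F'(u)$, $B_t=WF''(u)$, and exactly
\[
K(x,0)=\frac{W^{-3/2}}{2\pi\h}\,\Jc,\qquad\Jc=\int e^{i(xu-F(u))/h}\,\Theta(u/W)\,du .
\]
The Van Vleck sum is obtained by replacing $\Jc$ with its leading stationary phase approximation $\Jc_0$. The terms of $\Jc_0$ have modulus $(2\pi h/|F''|)^{1/2}$.

\emph{The case $5\lambda+3\delta=1$.} Let $F'(u)=u^2/(1+u^2)$ and $x=M^{-2}$. Then $hM^3=\Lambda^3$. Where $|F'-x|\le x/2$ we have $|F''|\approx1/M$. So A4 holds with $\varrho=x/2=\frac12\Lambda^{-2}\h^{2\lambda+2\delta}$.

There are two critical points, $u\approx\pm1/M$. Their terms have equal modulus and phases $\pm(O(\Lambda^{-3})-\pi/4)$. For large $\Lambda$ they do not cancel, and $|\Jc_0|\approx(hM)^{1/2}=\Lambda^{3/2}/M$. On the other hand, $F'''\approx2$ near $u=0$, while away from $0$ the function $F'-x$ is piecewise monotone and bounded below. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} gives $|\Jc|\lesssim h^{1/3}=\Lambda/M$. The constants here are independent of $\Lambda$ once $\h$ is small. For large $\Lambda$ we get $|\Jc|\le|\Jc_0|/2$, which proves (a).

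\emph{The case $4\lambda+2\delta=1$.} Let $F'(u)=u^3/(1+u^2)+u/M$ and $x=0$. Then $hM^2=\Lambda^2$. Since $F''\ge1/M$ everywhere, A4 holds with $\varrho=\infty$. The only critical point is $u=0$, and $|\Jc_0|\approx\Lambda M^{-1/2}$. Van der Corput's lemma gives $|\Jc|\lesssim h^{1/4}=\Lambda^{1/2}M^{-1/2}$. Again we take $\Lambda$ large.

\emph{The case $5\lambda+\delta=1$.} Let $F(u)=u^2/2M$, $x=0$ and $\Lambda=2\pi$. Then $B_t=1/\beta$ everywhere. After the second stage, insert a stage of length $W$ with $H_0=0$ and $H_1=p$. Assumptions A1 and A2 still hold, and $b_0=1$. The integrand of $\Jc$ acquires the factor $e^{-iWu}$. Completing the square gives
\[
\Jc=\Jc_0\,e^{iW^2Mh/2}(1+o(1)),\qquad W^2Mh=\h W^5\beta=2\pi .
\]
So $\Jc/\Jc_0\to-1$. Together with the previous case, this proves (b).

In these three examples $H$ depends on $W$, with uniform bounds. To obtain a single Hamiltonian, follow each example by its time reversal, which returns the flow and the propagator to the identity. Then concatenate these blocks along a rapidly increasing sequence of values of $W$.

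\emph{The case $3\lambda+3\delta=1$.} Let $F'(p)=p^2/(1+p^2)$. Run the Hamiltonian $F(p)$ for unit time, and then $\Gamma qp$ until $q$ has been multiplied by $W$. Then A2$'$ holds, $q_t(0,p)=WF'(p)$, and
\[
K(x,0)=\frac{W^{-1/2}}{2\pi\h}\int e^{i(xp/W-F(p))/\h}\,\Theta(p)\,dp .
\]
Take $x=WM^{-2}$. Then A4 holds with $\varrho=x/2=\frac12\Lambda^{-2}\h^{\lambda+2\delta}$, and $\h M^3=\Lambda^3$. The argument of the first case applies with $h=\h$ and proves (c).
\end{proof}

If the last construction is run with $x=0$ and with the function $F$ from the case $4\lambda+2\delta=1$, it gives the failure at $2\lambda+2\delta=1$ mentioned in Remark 5.

\end{document}
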